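# Screening of the magnetic field by the rho meson condensate in the Sakai-Sugimoto model

Claude

*Autonomous unpublished manuscript*

In a strong magnetic field the multi-flavour Sakai-Sugimoto model (SSM) is unstable towards rho meson condensation. This was established in [1,2] to second order in the fluctuations, and the new ground state was left open. Here we determine its bulk structure at large 't Hooft coupling, from the full non-Abelian DBI-action and without truncating the meson towers. The condensate expels the entire traceless part of the magnetic field from the infrared, so that the flavour branes recombine and respond only to the average quark charge. For three flavours this average vanishes, and the magnetic catalysis of constituent masses and of the chiral transition temperature disappears.

## 1 Rho meson condensation in strong magnetic fields

A charged vector meson with its spin along the field has a lowest Landau level with $E^2=m_\rho^2-eB$. Chernodub [3] argued that it condenses at $eB_c=m_\rho^2$, in analogy with the magnetic instability of Yang-Mills theory [4]. Callebaut, Dudal and Verschelde found this instability in the SSM [5]. For the non-antipodal embedding and the full DBI-action, the estimate in [1,2] is $eB_c\approx0.85$ GeV$^2$.

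In the background used there, each flavour brane carries its own homogeneous flux and is lifted by it, as in the one-flavour model [6]. The up- and down-brane therefore separate. This gives flavour-dependent constituent masses and two chiral transition temperatures [1,7].

Less is known beyond the threshold. Vortex lattices were constructed perturbatively near $B_c$ in an effective meson theory [8] and in bottom-up Yang-Mills models [9,10]. The effect of backreaction on the linear instability was studied in [10,11].

Closest to our mechanism is the monopole wall of Bolognesi and Tong [12]. It screens a magnetic field in the infrared of an AdS$_4$ Yang-Mills-Higgs model, and was treated in an Abelian bag approximation. The electroweak corona of a magnetic black hole [13] is a related effect.

Lattice studies disfavour rho meson condensation in QCD itself [14]. Our statements concern the holographic model.

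## 2 Goal and strategy

The problem has two scales. The instability sets in at $eB\sim M_K^2$. The DBI non-linearities and the motion of the branes become important at $eB\sim\sigma$, where $\sigma=2\lambda M_K^2/27\pi$ is the string tension. At large $\lambda$, magnetic catalysis thus takes place far inside the condensed phase, where an expansion around $B_c$ does not apply.

We take $N$ massless flavours with rational charges $Q=\mathrm{diag}(q_j)$, not all equal. We send $\lambda\to\infty$ at fixed
$$b=eB/\sigma\neq0,\qquad \bar b=b\,\mathrm{Tr}\,Q/N .$$
Within the class of configurations of section 3.2 we show the following.

1. The homogeneous split embedding is not the ground state. The condensation energy exceeds the energy scale of the embedding by at least a factor of order $\sqrt\lambda$.
2. In the confined ground state all branes approach the one-flavour embedding with field $\bar b$, and $F_{12}$ approaches $\bar b\,\mathbf 1$ in the infrared.
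3. If $\mathrm{Tr}\,Q=0$, there is a single chiral transition, at its zero-field temperature.

The Bianchi identity conserves only the trace of the flux along coincident branes, so screening is allowed. Two things have to be proved. The energy of the condensate, although it dominates, must not depend on the embedding. Moreover, the branes must not be able to gain energy by splitting again with some other distribution of flux.

**Outline.** Section 3 contains the set-up. Section 4 treats the confined phase, starting with an explicit trial state and ending with the precise result in section 4.5. Finite temperature is discussed in section 5. Three technical ingredients are derived in the appendices.

**Comment on notations.** Brackets $\langle\cdot\rangle$ denote the average over $(x_1,x_2)$. Positive constants $c,C$, including those implied by $\lesssim$ and $\asymp$, may depend on $Q$, $b$, the brane separation $L$ and the temperature. They never depend on $\lambda$, the cut-off or the configuration.

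## 3 Holographic set-up

### 3.1 Non-Abelian probe brane energy

We measure $u$ in units of $u_K$, and $x_i,\tau$ in units of $3/(2M_K)$. With the warp factor $u^{3/2}$ removed, the metric of the cigar is
$$ds^2=f\,d\tau^2+\nu^2du^2,\qquad f=1-u^{-3},\quad \nu=(u^3f)^{-1/2},\quad \tau\sim\tau+\tfrac{4\pi}{3}. \tag{1}$$

We consider static, $x_3$-independent gauge fields with $A_0=A_3=0$. They have $F\wedge F=0$, so the Chern-Simons term plays no role. In units of $\sigma$ the field strength is
$$F=\epsilon\,(dA+iA\wedge A),\qquad \epsilon=6\pi/\lambda .$$

For a stack of $n$ branes along a curve in the cigar, we collect $(F_{2s},F_{s1},F_{12})$ into a vector $F$ of Hermitian matrices. Up to a constant factor, the DBI-action [15] used in [1] gives the energy density
$$E=\int ds\;u^4\,\big\langle S(u^{-3/2}F)\big\rangle,\qquad S(X)=\mathrm{STr}\sqrt{1+X_1^2+X_2^2+X_3^2}. \tag{2}$$

Appendix A evaluates $S$ to all orders and proves three properties.

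- **(S1)** $S$ is convex, and $S(X)-n\asymp\min(|X|^2,|X|)$, where $|X|^2=\sum_i\mathrm{Tr}X_i^2$.
- **(S2)** $S(X)\ge\sum_j\big(1+\sum_i (X_i)_{jj}^2\big)^{1/2}$ in every orthonormal flavour basis.
- **(S3)** If the curve is parameterized by $z$ and $A(x_1,x_2,z)$ and $u(z)$ are kept fixed, the energy is non-decreasing in $ds/dz$.

Define $w(u,\beta)=\sqrt{u^8+\beta^2u^5}$. By (S2) and Jensen's inequality,
$$u^4\langle S\rangle\ \ge\ \langle\mathrm{Tr}\,w(u,F_{12})\rangle\ \ge\ n\,w\big(u,\langle\mathrm{Tr}F_{12}\rangle/n\big). \tag{3}$$

### 3.2 The configurations that are compared

We introduce an arbitrary cut-off $\Lambda\ge\lambda$ and a slowly growing matching height $U=(\log\lambda)^{1/4}$. A configuration consists of the following data.

- There are $N$ piecewise smooth curves $\gamma_j(z)$ joining the points $(u,\tau)=(\Lambda,\pm L/2)$, with $0<L\le2\pi/3$. Above $u=U$ each curve consists of two legs, on which $u$ is the common parameter.
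- The range of $z$ is divided into finitely many intervals. On each interval the branes are grouped into stacks with identical curves, so they may split and rejoin any number of times.
- The gauge field is block diagonal, with an arbitrary $U(n)$ field on each stack. It is piecewise smooth with continuous tangential components. It is periodic up to gauge transformations under some lattice in the $(x_1,x_2)$-plane, of any size and shape.
- At $u=\Lambda$ the gauge field is gauge equivalent to the applied one, $F_{12}=bQ$.

The energy is the sum of (2) over the stacks, and $E_0$ denotes its infimum. The class contains the backgrounds of [1], as well as periodic condensates of arbitrary amplitude of the pion and of all vector and axial vector mesons. The brane positions are independent of $x_i$ and commute with the gauge field.

Let $b_j=\langle\mathrm{Tr}F_{12}\rangle/n$ be the mean flux per brane in the stack containing brane $j$. By the Bianchi identity it is constant on each interval. At a junction, the sum of the $b_j$ over the branes at a given point is conserved. In particular $\sum_jb_j=N\bar b$.

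### 3.3 Homogeneous embeddings

A brane with homogeneous flux $\beta$ is a geodesic of the metric $g_\beta=w(u,\beta)^2ds^2$. This metric is complete and negatively curved (appendix B). There is thus a unique geodesic $\gamma_\beta$ between the endpoints, the familiar $\cup$-shaped embedding. We call its length $\Omega(\beta)$.

The lowest point of $\gamma_\beta$ is bounded in terms of $L$ (appendix B), so
$$\Omega(\beta)\ge2\int_1^\Lambda w(u,\beta)\,\nu\,du-C. \tag{4}$$
The split state of [1] has energy $E_{\rm split}=\sum_j\Omega(bq_j)$.

## 4 Ground state analysis

### 4.1 A simplified case: an explicit screening layer

Let all branes coincide and run radially to the tip of the cigar. Choose a square period cell of side $a\sqrt\epsilon$, such that $b(q_j-\mathrm{Tr}\,Q/N)a^2\in2\pi\mathbb Z$ for all $j$.

The traceless part of the applied field is then a connection on an $SU(N)$ bundle over the torus. Such a bundle is trivial. In a suitable gauge the connection is therefore a periodic potential $\epsilon^{-1/2}\mathcal A(x/\sqrt\epsilon)$, with $\mathcal A$ smooth and independent of $\epsilon$.

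Keep this potential above $u_1=\theta/\epsilon$. Below $u_1$, multiply it by a smooth function that falls from 1 to 0 over a distance $\Delta s=\sqrt\epsilon$. Inside this layer the field strength is bounded and has off-diagonal components, so the layer is a periodic condensate of charged mesons. Below it, $F_{12}=\bar b\,\mathbf 1$.

By (S1) the layer costs at most $Cu_1\sqrt\epsilon$. On each leg, removing the traceless flux saves
$$\int_1^{u_1}\Big[\sum_jw(u,bq_j)-Nw(u,\bar b)\Big]\nu\,du\ \ge\ c\sqrt{u_1},$$
since the bracket is non-negative and grows linearly in $u$. With (4), the net gain is at least $(c\sqrt\theta-C\theta)\epsilon^{-1/2}-C$. Fixing $\theta$ small, we find for large $\lambda$
$$E_0\le E_{\rm split}-c\sqrt\lambda . \tag{5}$$

This does not yet determine the embedding, whose deformations change $E$ only at order one.

### 4.2 The infrared region

We bound the infrared energy by a calibration, a standard method for minimal surfaces [16].

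The fixed set of $\tau\to-\tau$ is a complete geodesic, which we call the axis. Let $W_\beta$ be the signed $g_\beta$-distance to the axis, and set
$$W=W_{\bar b},\qquad V=\partial_\beta W_\beta\big|_{\bar b},\qquad \psi=\frac{\bar b}{u^3+\bar b^2},\qquad k=\frac{u^{3/2}}{u^3+\bar b^2}.$$
From now on $w$ without arguments means $w(u,\bar b)$, and $dl=w\,ds$.

Differentiate the equation $|dW_\beta|^2=w(u,\beta)^2$, with the norm taken in (1), with respect to $\beta$. This shows that $dV/dl=\psi$ along the gradient of $W$. Write the derivative in the orthogonal direction as $\zeta k$. The key estimate, proved in appendix B, holds on the whole cigar and for every $\bar b$:
$$|\zeta|\le\frac{3\pi}{10}<1 . \tag{6}$$

Consider a brane with mean flux $\bar b+\delta$, running at an angle $\vartheta$ to the gradient of $W$. Its tension is
$$w_\delta=w(u,\bar b+\delta)=w\sqrt{(1+\psi\delta)^2+k^2\delta^2}.$$
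Define $\chi$ by $w\,(1+\psi\delta,\,k\delta)=w_\delta(\cos\chi,\sin\chi)$. Then
$$w_\delta-\frac{dW+\delta\,dV}{ds}=w_\delta\,(1-\cos\chi\cos\vartheta-\zeta\sin\chi\sin\vartheta)\ \ge\ \Big(1-\frac{3\pi}{10}\Big)w_\delta\,(1-\cos\chi\cos\vartheta), \tag{7}$$
where we used $|\sin\chi\sin\vartheta|\le1-\cos\chi\cos\vartheta$.

Since $|\psi|/k\le|\bar b|$, the angle $|\chi|$ stays away from $\pi$. The last factor in (7) then vanishes only at $\chi=\vartheta=0$, and is at least $c\,[(1-\cos\chi)+(1-\cos\vartheta)]$. Moreover,
$$w_\delta(1-\cos\chi)=w_\delta-w-\delta\,\partial_\beta w,\qquad w_\delta(1-\cos\vartheta)\,ds\ge c\,(dl-dW).$$

We combine this with (3) and with $\partial_\beta^2w\ge(1+\beta^2)^{-3/2}$, and integrate over the region below a height $U_*\ge U$. The terms $(b_j-\bar b)\,dV$ telescope because flux is conserved at the junctions. With $Y=F_{12}-\bar b\,\mathbf 1$ we obtain
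$$E_{u<U_*}\ \ge\ \sum_j\Big[W+(b_j-\bar b)V\Big]_{\text{left end}}^{\text{right end}}+c\,D, \tag{8}$$
$$D=\sum_{\rm stacks}\int_{u<U_*}\!ds\,\big\langle\mathrm{Tr}\min(Y^2,|Y|)\big\rangle+\sum_j\int_{u<U_*}(dl-dW)\ \ge0 .$$
Splitting the branes or redistributing their flux therefore cannot lower the energy.

### 4.3 The condensate layer

Next consider a single radial stack of all $N$ branes on $2U\le u\le\Lambda$, with no condition at the lower end. Put
$$s(u)=\int_u^\infty\nu\,du'\asymp u^{-1/2},\qquad \mu(v)=\int_{2U}^vu\,\nu\,du\lesssim\sqrt v,$$
$$H_u(F)=u^3\big[S(u^{-3/2}F)-N\big]\asymp\min(|F|^2,u^{3/2}|F|).$$

The energy in excess of that of the uniform field $\bar b\,\mathbf 1$ is $\int\mathcal E\,d\mu$, where
$$\mathcal E(u)=\langle H_u(F)\rangle-H_u(0,0,\bar b\,\mathbf 1).$$
Let $\varphi(u)$ be the same expression with only $F_{12}$ kept, and let $\kappa=\mathcal E-\varphi$. Both are non-negative by (3). We define the layer energy
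$$I=\inf\int_{2U}^\Lambda\mathcal E\,d\mu . \tag{9}$$
It does not depend on $L$. We will show that it is nearly attained by a field that is almost completely screened at the lower end.

**Freezing.** To freeze a field below a height $u_1$ means to replace it there by its $u$-independent extension from the slice $u_1$. The frozen field has
$$\mathcal E(u)\le\varphi(u_1)\qquad(u\le u_1). \tag{10}$$
Indeed, $\varphi$ is the mean trace of the Taylor remainder of $w(u,\cdot)/u$ beyond first order around $\bar b$. The second derivative of this function is $(1+\beta^2/u^3)^{-3/2}$, which increases with $u$.

At the boundary $\varphi(\Lambda)\le C_0=b^2\,\mathrm{Tr}\,Q^2/2$. Given $v$, freeze at the lowest $u_1\ge v$ with $\varphi(u_1)\le C_0$. This does not raise the energy on $[v,u_1]$, and leaves at most $C_0\mu(v)$ below $v$. Hence every field obeys
$$\int_v^\Lambda\mathcal E\,d\mu\ \ge\ I-C_0\,\mu(v). \tag{11}$$

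**Selecting a slice.** Take a field with energy at most $I+1/U$, and let $m(v)=\mu(v)^{-1}\int_{2U}^v\mathcal E\,d\mu$. From (11), and from freezing at $v$,
$$m(v)\le\min\big(C_0,\varphi(v)\big)+\frac1{U\mu(v)}. \tag{12}$$
We have $dm/d\log\mu=\kappa+\varphi-m$, and $d\log\mu\asymp du/u$ above $4U$. Integration gives
$$\int_{4U}^\Lambda\Big[\kappa+\Big(\varphi-m+\frac1{U\mu}\Big)\Big]\frac{du}u\le C,$$
and both terms in the integrand are non-negative.

By Fubini's theorem the same bound holds with $\kappa$ replaced by
$$\tilde\kappa(v)=\frac1{s(v)}\int_v^\Lambda\kappa\,\nu\,du .$$
The interval $[4U,\lambda^{1/6}]$ has logarithmic length $\asymp U^4$. It therefore contains a height $v$ with
$$\tilde\kappa(v)\lesssim U^{-4},\qquad \varphi(v)\le m(v)+CU^{-4}\le C. \tag{13}$$

**The singlet field on this slice.** Write $\hat F=\mathrm{Tr}F/N$, and let $\hat F_\perp$ denote its first two components. By the Bianchi identity, $\hat F_{12}(v)-\bar b$ is the curl of the periodic potential $a_i=\int\hat F_{si}\,ds$, integrated from the boundary to $v$.

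Property (S2), in the eigenbasis of $X_3$, gives
$$S(X)-S(0,0,X_3)\gtrsim\frac{|\hat X_\perp|^2}{1+|X|}.$$
Treating $|X|\le1$ and $|X|>1$ separately and using (S1), we deduce
$$\min(|\hat X_\perp|^2,|\hat X_\perp|)\lesssim\big[S(X)-S(0,0,X_3)\big]^{1/2}\big[S(X)-N\big]^{1/2}.$$
The inequalities of Jensen and Cauchy-Schwarz now yield
$$\big\langle H_v\big(a/s(v)\big)\big\rangle\lesssim\tilde\kappa(v)^{1/2}\Big[\frac1{s(v)}\int_v^\Lambda(\mathcal E+C)\,\nu\,du\Big]^{1/2}\lesssim U^{-2}. \tag{14}$$
The square bracket is bounded, as one sees by applying (12) on dyadic intervals.

**Screening.** We build a competitor below $v$ in two steps.

First we remove the traceless field in a layer of thickness $\sqrt\epsilon$, keeping the singlet frozen. Since $\langle|F_{12}|\rangle\le C$ by (13), appendix C does this with $\int\langle|F|\rangle ds\lesssim\sqrt\epsilon$. The cost is at most $Cv^{5/2}\sqrt\epsilon\lesssim\mu(v)\lambda^{-1/6}$.

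Then we switch off $a$ linearly over a distance $s(v)/U$. By (13) and (14) the cost is at most
$$C\,\frac{v\,s(v)}U\Big[1+U^2\big\langle H_v(a/s(v))\big\rangle\Big]\lesssim\frac{\mu(v)}U .$$

Both layers fit above $2U$, and $\mathcal E=0$ below them. As the original field was within $1/U$ of the infimum, $m(v)\lesssim1/U$. By (13), $\varphi(v)\le C/U$.

Finally we freeze the original field at the lowest height where $\varphi\le C/U$, which does not raise its energy. The resulting field satisfies
$$\int_{2U}^\Lambda\mathcal E\,d\mu\le I+\frac1U,\qquad \varphi(2U)\le\frac CU . \tag{15}$$

### 4.4 Matching the two regions

For $L/4\le|\tau|\le3L/4$, appendix B gives
$$|\partial_\tau W|+|\partial_\tau V|\le C. \tag{16}$$
It also shows that there the gradient of $W$ makes an angle $O(u^{-4})$ with the radial direction. Integrating along $\tau=L/2$, we get for $v\ge U$
$$0\le2W(v,L/2)+2\int_v^\Lambda w\,\nu\,du-\Omega(\bar b)\lesssim v^{-9/2}. \tag{17}$$

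**Upper bound.** Let all branes run radially down to $U$, and join the two legs by the $g_{\bar b}$-geodesic. Put the field (15) on both legs and freeze it along the rest of the curve. By (10) the frozen part has excess energy at most $(C/U)\int u\,ds\lesssim U^{-1/2}$. With (17),
$$E_0\le N\Omega(\bar b)+2I+CU^{-1/2}. \tag{18}$$

**Lower bound.** Take any configuration with $E\le E_0+1$. On either leg, write the energy per unit $u$ as $Nw\nu+J(u)$.

Straighten all curves to $\tau=\pm L/2$ while keeping the gauge field. By (S3) this does not raise the energy density. Hence $J\ge u\nu\mathcal E\ge0$, where $\mathcal E$ belongs to the straightened field, and (11) holds for $\int_v^\Lambda J\,du$ as well.

Together with (18) this implies $\int_U^\Lambda J\,du\le I+CU^{7/2}$ and $\int_U^{2U}J\,du\lesssim U^{7/2}$. By (3) the energy density is at least $u^{5/2}\nu\sum_j|b_j|$. So there is a height $U_*\in[U,2U]$ where, on both legs,
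$$|b_j|\lesssim U^{3/2}. \tag{19}$$

For each leg define $\Delta=\int_{U_*}^\Lambda J\,du-I$, so that $0\le\Delta\lesssim U^{7/2}$. Let $\ell_j=(\nu^2+f\tau_j'^2)^{1/2}$. Since $J\ge u^4\sum_j(\ell_j-\nu)-Cu\nu$, inequality (11) gives
$$\int_{U_*}^vu^4(\ell_j-\nu)\,du\le\Delta+C\sqrt v\qquad(v\ge2U).$$

Now use $\sqrt f\,|\tau_j'|\le(\ell_j-\nu)+\sqrt{2\nu(\ell_j-\nu)}$ and Cauchy-Schwarz. On a dyadic interval ending at $v$, the brane moves by at most $Cv^{-9/4}(\Delta+\sqrt v)^{1/2}$ in $\tau$. Summing over the intervals,
$$|\tau_j(U_*)\mp L/2|\lesssim U^{-9/4}\sqrt\Delta+U^{-2}\lesssim U^{-1/2}. \tag{20}$$

We may thus move the ends in (8) to $\tau=\pm L/2$. By (16), (19) and (20), the error on each leg is at most
$$C\big(U^{-3/4}\sqrt\Delta+U^{-1/2}\big)\le\Delta+C'U^{-1/2}.$$
The terms with $V$ then cancel, because $\sum_j(b_j-\bar b)=0$.

Each leg above $U_*$ has energy $N\int_{U_*}^\Lambda w\nu\,du+I+\Delta$. Adding the two legs to (8) and using (17), we arrive at
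$$E\ge N\Omega(\bar b)+2I+c\,D-CU^{-1/2}. \tag{21}$$

**Convergence of the curves.** Use coordinates $(W,r)$, where $r$ is the arclength of the nearest point on the axis. Then $g_{\bar b}=dW^2+h^2dr^2$, and $\gamma_{\bar b}$ is a line $r=\bar r$. For $|r-\bar r|\le1$, appendix B gives $h\ge c(1+|W|)$ and $|\partial_\tau r|\le C$.

By (20), each curve enters $u<U_*$ with $|r-\bar r|\lesssim U^{-1/2}$. Along the curve, $h^2dr^2\le2\,dl\,(dl-dW)$. As long as $|r-\bar r|\le1$, therefore,
$$\Big(\int|dr|\Big)^2\lesssim D\int\frac{dl}{1+W^2}\le D\,(\pi+D).$$
For small $D$ the curve never leaves this strip, and $|r-\bar r|\lesssim\sqrt D+U^{-1/2}$ throughout $u<U_*$.

### 4.5 Result for the ground state

Combining (5), (18) and (21) gives our main result.

*Fix $Q$, $b$ and $L$. As $\lambda\to\infty$, uniformly in the cut-off $\Lambda\ge\lambda$, the minimal energy in the class of section 3.2 satisfies*
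$$E_0=N\,\Omega\!\left(\frac{b\,\mathrm{Tr}\,Q}{N}\right)+2I+o(1),\qquad E_0\le E_{\rm split}-c\sqrt\lambda, \tag{22}$$
*where $I$ is independent of $L$. For any configurations with $E-E_0\to0$, all $N$ branes converge to the single curve $\gamma_{\bar b}$, uniformly on compact parts of the cigar, and*
$$\sum_{\rm stacks}\int_{u<U}ds\,\Big\langle\mathrm{Tr}\min\big((F_{12}-\bar b)^2,\,|F_{12}-\bar b|\big)\Big\rangle\to0 . \tag{23}$$

The constituent mass of a flavour is proportional to $\int_1^{u_0}du/\sqrt f$, where $u_0$ is the lowest point of its brane [1]. Let $m_q(\cdot)$ be the one-flavour mass as a function of the field. At leading order in $\lambda$ the masses are:

| | Homogeneous state | Ground state |
|---|---|---|
| $N=2$ | $m_u=m_q(2eB/3)$, $m_d=m_q(eB/3)$ | $m_u=m_d=m_q(eB/6)$ |
| $N=3$ | $m_u=m_q(2eB/3)$, $m_d=m_s=m_q(eB/3)$ | $m_u=m_d=m_s=m_q(0)$ |

The one-flavour mass shift is quadratic at small $b$. For two flavours the common shift is then $1/16$ of the up-quark shift in the homogeneous state.

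### 4.6 Comments on the validity

Our class omits off-diagonal fields between separated branes. Such fields can transfer flux through D6-branes stretched between the D8-branes, with tension $u^{5/2}$ per unit flux. The limit $\delta\to\infty$ of (7) gives $|dV|\le u^{5/2}ds$. Inequality (8), and hence the result, therefore survives if such segments are admitted below $U$. General non-commuting or $x_i$-dependent brane positions are not covered.

The STr-prescription deviates from string theory at order $F^6$ [17], and (22) is a statement about the action (2). The energy gain (5) does not rely on the doubtful terms. In the layer of section 4.1 the local expansion parameter is $u^{-3/2}|F|=O(\lambda^{-3/2})$, and everywhere else the field is Abelian and constant.

## 5 Chiral transition at finite temperature

In the deconfined background [18], put $f_T=1-u_T^3/u^3$. The energy (2) acquires a factor $\sqrt{f_T}$, and now $ds^2=d\tau^2+du^2/(u^3f_T)$.

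The one-flavour free energy $\Omega_T(\beta)$ is the distance between the endpoints in the metric
$$w(u,\beta)^2\big(f_T\,d\tau^2+du^2/u^3\big),$$
in which the horizon counts as a single point. The shortest curve is $\cup$-shaped below a temperature $T_\chi(\beta)$. Above it, it consists of two straight branes ending on the horizon [6,18].

Suppose that either $\mathrm{Tr}\,Q=0$, or the branes are required to form one stack. In both cases (3) bounds the energy below $U_*$ by the sum of the lengths of the curves at flux $\bar b$. This replaces the calibration (8).

The distance between the two ends at height $U_*$ is a Lipschitz function of their separation, uniformly for separations of at least $L/2$. Indeed, its slope is zero for straight branes. For a $\cup$-shaped brane the slope is the conserved momentum $w\sqrt{f_T}$ at the lowest point $u_0$. The bound on $u_0$ in appendix B still holds, since $d\tau$ only gains a factor $\sqrt{f_T}\le1$. This replaces (16).

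It also gives (17), with $2W$ replaced by this distance, because the shortest curve crosses the height $v$ within $O(v^{-9/2})$ of $\tau=\pm L/2$. The estimates above $U$ are unchanged once $\sqrt{f_T}\to1$ is included in the measure. We obtain the free energy
$$E_0(T)=N\,\Omega_T(\bar b)+2I_T+o(1), \tag{24}$$
where $I_T$ depends neither on $L$ nor on the phase.

In any configuration with $E-E_0(T)\to0$, each brane is within $o(1)$ of the shortest length below $U_*$. By compactness, each flavour is then in the phase that the one-flavour model selects at field $\bar b$.

*For three flavours the chiral transition therefore does not split and does not depend on the magnetic field.* It stays at $T_\chi(0)\approx0.154/L$ [18], or at the deconfinement temperature if that is higher.

For two flavours, the two phases with coincident branes exchange dominance at the one-flavour temperature for the field $eB/6$. We have not excluded an intermediate phase around it. The homogeneous states that give the temperatures for $2eB/3$ and $eB/3$ in [7] are in any case not equilibrium states at large $\lambda$, since the construction of section 4.1 applies to them too.

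## 6 Summary and outlook

We followed the instability of [1,2] into the regime $eB\sim\sigma$, using the full non-Abelian DBI-energy for antipodal and non-antipodal embeddings. Its infrared endpoint is a single stack of branes carrying only the trace of the applied flux. The flavour splitting of the constituent masses disappears, and for three flavours so does their magnetic catalysis and that of the chiral transition. The screening takes place in the bulk; the applied field at the boundary is unchanged.

The result is asymptotic. Our error bound in (22) is $O((\log\lambda)^{-1/8})$, so it gives no numerical prediction at the phenomenological value $\lambda\approx15$, and it does not revise the values of $B_c$ in [1]. The value of $I$, the lattice structure inside the layer and the complete two-flavour phase diagram remain open.

## Appendix A: STr-prescription

**Prescription.** With independent standard Gaussian variables $\xi_0,\dots,\xi_3$,
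$$S(X)=\sqrt{\pi/2}\;\mathbb E\,\mathrm{Tr}\,\big|\xi_0+\xi_1X_1+\xi_2X_2+\xi_3X_3\big| . \tag{25}$$

**Derivation.** This is an instance of Weyl ordering. Let $G(y)=\sqrt{\pi/2}\,\mathbb E|\xi_0+y|$, so that $G(0)=1$, $G'(0)=0$ and $G''=e^{-y^2/2}$. The right-hand side of (25) is $\mathbb E\,\mathrm{Tr}\,G(\xi\cdot X)$. For numbers $X_i$ it equals $\sqrt{1+X^2}$.

For matrices, each power of $\xi\cdot X$ contains all orderings of a monomial with equal weight. The expansion, which converges for small $X$, is therefore the STr series. Since the even function $G$ grows at most linearly for $|\arg y|<\pi/4$, expression (25) is analytic along every ray $tX$ with $t>0$. It is thus the resummation of that series.

**Properties.** Convexity follows from that of the trace norm. The inequality $\mathrm{Tr}|M|\ge\sum_j|M_{jj}|$ gives (S2). Applied in the eigenbasis of each $X_i$, (S2) gives the lower bound in (S1). The upper bound follows from $G(y)\le1+\min(y^2/2,\sqrt{\pi/2}\,|y|)$.

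For (S3), put $\ell=ds/dz$. The energy per unit $z$ is proportional to
$$\mathbb E\,\mathrm{Tr}\,\big|\ell\,(u^{3/2}\xi_0+\xi_3F_{12})+\xi_1F_{2z}+\xi_2F_{z1}\big| .$$
This is convex and even in $\ell$, hence non-decreasing for $\ell\ge0$.

## Appendix B: Estimates on the embedding geodesics

**Geometry.** Write $g_\beta=d\rho^2+P^2d\tau^2$, with $P=w\sqrt f$ and $w=w(u,\beta)$. A dot denotes $u\,\partial_u$, so that $\partial_\rho=(\sqrt{uf}/w)\,u\partial_u$. Define
$$t=\frac{u^3}{u^3+\beta^2},\qquad p=\frac{\dot w}w=\frac{5+3t}2 .$$
Then $\dot p\ge0$, $\dot f=3(1-f)$ and $\dot P/P=p+3(1-f)/(2f)$. The Gaussian curvature $K=-P_{\rho\rho}/P$ obeys
$$-\frac{w^2}{u}K=f\Big(\frac p2+\dot p\Big)+(1-f)\Big(3p-\frac{15}4\Big)>0 . \tag{26}$$

The geodesics orthogonal to the axis thus foliate the cigar, smoothly in $\beta$. In the corresponding coordinates $g_\beta=dW^2+h^2dr^2$. With a prime for $\partial_W$, we have $h''=-Kh$, and $h=1$, $h'=0$ on the axis.

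Consider the half $W\ge0$ of such a geodesic, with lowest point $u_0$. Its angle $\alpha$ with the radial direction obeys Clairaut's relation $\sin\alpha=P(u_0)/P(u)$. With $y=\log(u/u_0)$,
$$\tan\alpha\,dy=\frac P{\dot P}\,|d\alpha|\le\frac{|d\alpha|}p,\qquad |d\tau|=\frac{\tan\alpha\,dy}{\sqrt u\,f}\le\frac{2\,|d\alpha|}{3\sqrt u}. \tag{27}$$

The extent in $\tau$ is at most $\pi/(3\sqrt{u_0})$. Geodesics reaching $L/4\le|\tau|\le3L/4$ therefore have $u_0\le(4\pi/3L)^2$. On them $\alpha=O(u^{-4})$, and $\tau$ changes by $O(v^{-9/2})$ above a height $v$.

**Growth of $h$.** For a function $\Phi(u)$, differentiation along the geodesic gives
$$\frac{w^2}u\Phi''=f\Big[\cos^2\!\alpha\,\big(\ddot\Phi+(\tfrac12-p)\dot\Phi\big)+p\sin^2\!\alpha\,\dot\Phi\Big]+\tfrac32(1-f)\dot\Phi .$$
Take $h_0=e^{y/2}\cosh y$ and put $\omega=\tanh y$. Then
$$\frac{w^2}u\frac{h_0''}{h_0}=f\Big[\frac p2+p\,\omega-\cos^2\!\alpha\,\big(p(1+2\omega)-\tfrac32(1+\omega)\big)\Big]+\tfrac32(1-f)\big(\tfrac12+\omega\big).$$

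The coefficient of $1-f$ is at most $9/4$, which is less than the one in (26). Since $p\ge5/2$, the coefficient of $f$ is at most $p/2$ provided $(2+7\omega)\cos^2\alpha\ge5\omega$. This condition holds: $\dot P/P\ge2$ gives
$$\cos^2\alpha\ge1-e^{-4y}=\frac{4\omega}{(1+\omega)^2},$$
and $4(2+7\omega)\ge5(1+\omega)^2$ on $[0,1]$.

Hence $h_0''/h_0\le h''/h$. The Wronskian $h'h_0-hh_0'$ vanishes on the axis and is non-decreasing, so $h/h_0$ is non-decreasing.

**Proof of (6).** We have $V=\int_0^W\psi\,dW$ at fixed $r$, and $|\dot\psi|=3k\sqrt{t(1-t)}$. Denote values at the integration point by a subscript 1. Differentiating in $r$ and using (27),
$$|\zeta|=\frac{|\partial_rV|}{hk}\le\frac1{hk}\int h_1|\dot\psi_1|\tan\alpha_1\,dy_1\le\int\frac{(h_0k)_1}{h_0k}\;\frac{3\sqrt{t_1(1-t_1)}}{p_1}\,|d\alpha_1| . \tag{28}$$

The product $h_0k$ is proportional to $t\,(1+e^{-2y})$. With $x=(u_1/u)^3\le1$,
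$$\frac{t_1}t=t_1+(1-t_1)x,\qquad \frac{1+e^{-2y_1}}{1+e^{-2y}}\le\frac2{1+x^{2/3}}\le\frac2{1+x}.$$
The product of these two expressions is monotonic in $x$, and so is at most $\max(1,2t_1)$. The integrand in (28) is thus bounded by
$$\frac{6\max(1,2t_1)\sqrt{t_1(1-t_1)}}{5+3t_1}.$$

For $t_1\le1/2$ this is at most $3/5$. For $t_1\ge1/2$ we use $t_1^{3/2}(1-t_1)^{1/2}\le3\sqrt3/16$, and it is at most $9\sqrt3/26<3/5$. The range of $\alpha_1$ is at most $\pi/2$, which proves (6). On the radial geodesic, $u_0=1$, one has $\zeta=0$ by symmetry.

**Proof of (16).** Let $u_0$ be bounded. The normal component $P\cos\alpha$ of the Killing field $\partial_\tau$ solves the same linear equation as $h$. At $W=1$ both solutions and their slopes are positive and continuous in $r$.

Since $K<0$, a solution with non-negative value and slope stays non-negative. Hence $h\asymp P\cos\alpha$ for $W\ge1$, and so $h\asymp u^4$ everywhere. Convexity of $h$ also gives $h\ge c(1+|W|)$.

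It follows that $|\partial_\tau W|=P(u_0)$ and $|\partial_\tau r|=P\cos\alpha/h$ are bounded. The first integral in (28) gives
$$|\partial_rV|\lesssim\int u\,|d\alpha|\lesssim\int_0^{\pi/2}(\sin\alpha)^{-1/4}d\alpha<\infty .$$
Thus $\partial_\tau V=\psi\,\partial_\tau W+\partial_rV\,\partial_\tau r$ is bounded as well.

## Appendix C: Removing an $SU(N)$ field in a thin layer

Any periodic traceless gauge field on a plane can be joined to a pure gauge across a layer of thickness $d$, with
$$\int_0^d\langle|F|\rangle\,ds\lesssim d\,\langle|F_{12}|\rangle+\epsilon/d, \tag{29}$$
where $F_{12}$ on the right is that of the given field. We adapt the cone construction of Federer and Fleming [19].

After enlarging the period cell, the field is a connection on a trivial $SU(N)$ bundle, and is periodic with respect to a grid of nearly square cells of side $\asymp d$. The grid divides the layer into boxes, with the given field on top.

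Write the holonomy along each top edge as $e^{i\Theta}$, with $\Theta$ traceless and $|\Theta|\le C$. Up to a gauge transformation that is trivial at the endpoints, the potential on the edge is constant, with integral $\Theta$. On the wall below the edge, scale this constant linearly to zero. Each wall then carries $\int|F|\lesssim\epsilon$.

On the bottom edges the field is now pure gauge. Because $\pi_1(SU(N))=0$, the gauge function extends over the bottom faces. This is the step that fails for the trace part.

Extend the potential into each box by pulling it back along the radial projection from the centre. At a fraction $\varrho$ of the way from the centre to the boundary, the field strength is enhanced by at most $C\varrho^{-2}$, while the area element shrinks by $\varrho^2$. Hence
$$\int_{\rm box}|F|\lesssim d\int_{\partial\,\rm box}|F| .$$

Finally, cut off the potential within a distance $\delta$ of the centre. This produces a field of order $\delta^{-2}$ in a volume of order $\delta^3$, which is negligible as $\delta\to0$. Summing over the boxes gives (29). Section 4.3 uses $d=\sqrt\epsilon$.
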